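\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\cone}{\mathrm{cone}}

\title{On Irrationality in Restricted Nonnegative Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonnegative matrix factorization (NMF) $M = W \cdot H$ is called restricted
if $W$ has the same column space as~$M$. Chistikov, Kiefer, Maru\v{s}i\'{c},
Shirmohammadi, and Worrell found a rational $6 \times 6$ matrix of rank~$4$
whose restricted NMFs need inner dimension~$5$ over the reals but~$6$ over the
rationals. We give a short proof of this theorem that rests on one linear
identity between the columns of a small integer matrix.

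One further paragraph shows that the same $6 \times 6$ matrix has nonnegative
rank $5$ over the reals and $6$ over the rationals, with no restriction on the
factors.
\end{abstract}

\section{Introduction}

A nonnegative matrix factorization (NMF) writes a matrix~$M$ as a product
$W \cdot H$ of two matrices with nonnegative entries. The number of columns
of~$W$ is the \emph{inner dimension}, and its least possible value is the
\emph{nonnegative rank} of~$M$. In 1993, Cohen and Rothblum~\cite{CR} asked
whether this least value can be attained with rational factors whenever $M$ is
rational.

The same question arises for the \emph{restricted} NMF (RNMF) of Gillis and
Glineur~\cite{GG}, in which the columns of~$W$ must lie in the column space
of~$M$. Chistikov et al.~\cite[Section~5]{RNMF} answered it negatively with a
$6 \times 6$ matrix of rank~$4$, and they showed that no smaller rank is
possible. Their proof passes to nested polytopes in dimension~$3$, where a
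solution with five vertices must consist of two triangles with a common vertex.
This vertex is then located with the supporting polygons of Aggarwal et
al.~\cite{ABOSY}, by inspecting a slack function interval by interval on each
of two faces.

The unrestricted question was settled by the same authors~\cite{NMF} and,
independently, by Shitov~\cite{Shitov}. The former enlarge their matrix to size
$6 \times 11$, and their proof uses both supporting polygons and a constraint
propagation argument. Shitov's proof is short and algebraic. It concerns a
$21 \times 21$ matrix with nonnegative rank~$19$ over the reals, and so does
not give rank~$4$ or inner dimension~$5$. Universality
theorems~\cite{ShitovUniv,DHM} also yield irrational instances, through general
encodings of polynomial systems.

This paper makes two contributions.
\begin{enumerate}
\item We reprove the irrationality theorem of~\cite{RNMF} with the same size,
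  rank, and inner dimensions (Theorem~\ref{thm:restricted}). A single
  inequality, obtained by comparing coefficients in a linear identity, replaces
  the plane geometry. It excludes the wrong configurations, locates the common
  vertex, and produces the real factorization. Our matrix has a symmetry that
  exchanges the two triangles, so only one of them needs to be analysed.
\item We show that the same matrix answers the unrestricted question
  (Theorem~\ref{thm:unrestricted}). The smallest earlier example known to us is
  the $6 \times 11$ matrix of~\cite{NMF}.
\end{enumerate}
The idea of two triangles that push their common vertex in opposite directions
is due to Chistikov et al.~\cite{RNMF}, and so is the count of the columns
of~$W$ by their zero pattern~\cite{NMF}. What is new here is the symmetric
matrix and the algebraic treatment of it. The proofs use no outside results.
Appendix~\ref{app:original}, on which nothing else depends, applies the method
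to the particular matrix of~\cite{RNMF}. We do not revisit the results of that
paper on rank-$3$ matrices and on probabilistic automata.

\section{Nonnegative Matrix Factorization}

We denote the $j$th column of a matrix $M$ by~$M^j$, its column space by
$\col(M)$, and the $i$th entry of a vector $v$ by~$v_i$. Inequalities between
vectors are meant entrywise. The \emph{cone} generated by some vectors is the
set of their linear combinations with nonnegative coefficients.

\subsection{Nonnegative Rank and Restricted Nonnegative Rank}

Let $\F$ be $\R$ or~$\Q$, and let $M \in \F_+^{n \times m}$. An NMF of~$M$
over~$\F$ with inner dimension~$d$ is an equation $M = W \cdot H$ with
$W \in \F_+^{n \times d}$ and $H \in \F_+^{d \times m}$. Thus a real NMF amounts
to $d$ nonnegative vectors whose cone contains all columns of~$M$. We always
discard zero columns of~$W$. The NMF is \emph{restricted} if
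$\col(W) = \col(M)$. The \emph{(restricted) nonnegative rank} of~$M$ over~$\F$
is the least inner dimension of a (restricted) NMF over~$\F$. Both ranks are at
most~$m$, because $M = M \cdot I$.

\subsection{Cones with Three Generators}

For $v, p \in \R_+^n$ with $p \ne 0$, let
\[
  m_p(v) = \min \{\, v_i / p_i \mid p_i > 0 \,\}.
\]
This is the largest $h$ such that $v - hp \ge 0$. The following lemma is an
algebraic counterpart, for triangles, of the greedy construction
in~\cite{ABOSY}.

\begin{lemma}\label{lem:cone}
Let $a,b,c \in \R_+^n$ be linearly independent, and let
$p = \alpha a - \beta b + \gamma c$ be a nonnegative vector, where
$\alpha, \gamma \ge 0$ and $\beta > 0$. There exist $q, r \in \R_+^n$ with
$a,b,c \in \cone(p,q,r)$ if and only if
\[
  \alpha\, m_p(a) + \gamma\, m_p(c) \ge 1 .
\]
\end{lemma}

\begin{proof}
If $a,b,c \in \cone(p,q,r)$, then $p,q,r$ is a basis of the span of $a,b,c$.
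Let $h_a, h_b, h_c \ge 0$ be the coefficients of~$p$ in $a,b,c$. Since
$q,r \ge 0$, we have $h_a \le m_p(a)$ and $h_c \le m_p(c)$. Comparing
coefficients of~$p$ gives
$1 = \alpha h_a - \beta h_b + \gamma h_c \le \alpha\, m_p(a) + \gamma\, m_p(c)$.

For the converse, take $q = a - m_p(a)\,p$ and $r = c - m_p(c)\,p$. Then
$a, c \in \cone(p,q,r)$ and
$\beta b = \alpha q + \gamma r + (\alpha\, m_p(a) + \gamma\, m_p(c) - 1)\,p$.
\end{proof}

\section{An Integer Matrix Whose RNMF Requires Irrationality}
\label{sec:restricted}

\begin{theorem}\label{thm:restricted}
The matrix
\[
M = \left(\begin{array}{rrr|rrr}
 1 &  1 & 1 &  0 &  0 & 0\\
 1 &  1 & 7 & 32 & 26 & 2\\
10 &  7 & 1 & 26 & 20 & 2\\ \hline
 0 &  0 & 0 &  1 &  1 & 1\\
16 & 13 & 1 &  1 &  1 & 7\\
13 & 10 & 1 & 10 &  7 & 1
\end{array}\right)
\]
has rank~$4$. Its restricted nonnegative rank equals $5$ over~$\R$ and $6$
over~$\Q$.
\end{theorem}

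\begin{proof}
Every column of~$M$, and hence every $v \in \col(M)$, satisfies
\begin{equation}\label{eq:col}
  v_2 + v_5 - v_3 = 7v_1 + 7v_4, \qquad v_2 + 2v_5 - 2v_6 = 7v_1 + 14v_4 .
\end{equation}
So every nonnegative $v \in \col(M)$ with $v_1 = v_4 = 0$ has the form
\[
  p(x,y) = (0,\; x,\; x+y,\; 0,\; y,\; \tfrac{x}{2}+y)^\top
  \qquad\text{with } x,y \ge 0 .
\]
The proof rests on the identity
\begin{equation}\label{eq:identity}
  6\,p(x,y) = (4x+2y)\,M^1 - (5x+2y)\,M^2 + x\,M^3 .
\end{equation}
It shows that the span of $M^1, M^2, M^3$ contains the independent vectors
$p(1,0)$, $p(0,1)$, $M^1$, so these three columns are linearly independent.
Their span misses~$M^4$, so by~\eqref{eq:col} the rank of~$M$ is exactly~$4$.

The matrix has the block form
$\left(\begin{smallmatrix} A & 2B\\ B & A\end{smallmatrix}\right)$. Therefore
the linear map
\[
  \sigma v = (2v_4,\, 2v_5,\, 2v_6,\, v_1,\, v_2,\, v_3)^\top
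\]
satisfies $\sigma M^i = M^{i+3}$ and $\sigma M^{i+3} = 2M^i$ for $i = 1,2,3$.
It follows that if $W$ is the left factor of a (restricted) NMF of~$M$, then so
is~$\sigma W$. Note also that $\sigma p(x,y) = p(2y,x)$.

\medskip\noindent\emph{The inequality.}
Let $p = p(x,y)$ with $x > 0$ and $y \ge 0$. Rows $2$ and~$3$ give
$m_p(M^1) \le 1/x$ and $m_p(M^3) \le 1/(x+y)$. With the coefficients
from~\eqref{eq:identity}, we get
\begin{equation}\label{eq:ineq}
  \frac{4x+2y}{6}\, m_p(M^1) + \frac{x}{6}\, m_p(M^3)
  \;\le\; \frac{4x+2y}{6x} + \frac{x}{6(x+y)}
  \;=\; 1 + \frac{2y^2 - x^2}{6x(x+y)} .
\end{equation}
By Lemma~\ref{lem:cone}, for all $x,y \ge 0$ and $q,r \in \R_+^6$,
\begin{equation}\label{eq:key}
  M^1, M^2, M^3 \in \cone(p(x,y), q, r)
  \quad\text{implies}\quad x^2 \le 2y^2
\end{equation}
(the case $x = 0$ being trivial).

\medskip\noindent\emph{Five columns suffice.}
Let $p = p(\sqrt2, 1) = (0, \sqrt2, 1+\sqrt2, 0, 1, 1+\frac{1}{\sqrt2})^\top$.
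For this~$p$, the minima $m_p(M^1)$ and $m_p(M^3)$ are attained in rows $2$
and~$3$, so the left-hand side of~\eqref{eq:ineq} equals~$1$.
Lemma~\ref{lem:cone} gives $q, r \ge 0$ with $M^1,M^2,M^3 \in \cone(p,q,r)$.
By linear independence, $p,q,r$ span the same space as these three columns, so
they lie in $\col(M)$. Since $\sigma p = \sqrt2\, p$, we also have
$M^4,M^5,M^6 \in \cone(p,\sigma q,\sigma r)$. Hence
$p, q, r, \sigma q, \sigma r$ are the columns of the left factor of an RNMF.

\medskip\noindent\emph{Five columns force $\sqrt2$.}
Let $M = W \cdot H$ be an RNMF with inner dimension at most~$5$. Call a
column~$v$ of~$W$ \emph{shared} if $v_1 = v_4 = 0$, \emph{left} if
$v_1 > 0 = v_4$, and \emph{right} if $v_4 > 0 = v_1$. Let $k, k_1, k_2$ be the
numbers of such columns. Passing from $W$ to~$\sigma W$ exchanges $k_1$
and~$k_2$. The independent vectors $M^1,M^2,M^3$ vanish in row~$4$, so they lie
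in the cone of the shared and left columns. Together with the symmetric
statement, this gives
\begin{equation}\label{eq:count}
  k + k_1 \ge 3, \qquad k + k_2 \ge 3, \qquad k + k_1 + k_2 \le 5 .
\end{equation}
The shared columns lie in $\col(M)$, so they have the form
$p(x,y) = x\,p(1,0) + y\,p(0,1)$. If $k_1 \le 1$, then
$M^1,M^2,M^3 \in \cone(p(1,0),\, p(0,1),\, r)$ for some $r \ge 0$, and
\eqref{eq:key} yields $1 \le 0$. So $k_1 \ge 2$, and by symmetry $k_2 \ge 2$.
Now \eqref{eq:count} forces $k = 1$ and $k_1 = k_2 = 2$. In particular, the
inner dimension is exactly~$5$.

Let $p(x,y) \ne 0$ be the shared column. Applying \eqref{eq:key} to~$W$ gives
$x^2 \le 2y^2$. Applying it to~$\sigma W$, whose shared column is $p(2y,x)$,
gives $4y^2 \le 2x^2$. Thus $x = \sqrt2\, y \ne 0$. As $x$ and~$y$ are entries
of~$W$, this matrix is not rational. Hence the least inner dimension of a
rational RNMF is~$6$, attained by $M = M \cdot I$.
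\end{proof}

\section{Unrestricted NMF of the Same Matrix}

\begin{theorem}\label{thm:unrestricted}
The nonnegative rank of the matrix~$M$ from Theorem~\ref{thm:restricted} equals
$5$ over~$\R$ and $6$ over~$\Q$.
\end{theorem}

\begin{proof}
Let $M = W \cdot H$ be any NMF with inner dimension at most~$5$. The last part
of the preceding proof used the restriction only to place the shared columns in
$\col(M)$, so it suffices to prove that they lie there. If $k + k_1 = 3$, the
shared and left columns span the same space as $M^1,M^2,M^3$, and we are done.
The case $k + k_2 = 3$ is symmetric. Rows $1$ and~$4$ of~$M$ show that
$k_1, k_2 \ge 1$, so by~\eqref{eq:count} the only other case is $k = 3$ and
$k_1 = k_2 = 1$. We rule it out.

Let $U$ be the span of the three shared columns, and let $q$ be the left
column, scaled so that $q_1 = 1$. By row~$1$, the vectors $M^i - q$ for
$i = 1,2,3$ are nonnegative and lie in~$U$. Write
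\[
  f(v) = v_2 + v_5 - v_3, \qquad g(v) = v_2 + 2v_5 - 2v_6
\]
for the left-hand sides in~\eqref{eq:col}. Both forms vanish on the independent
vectors $M^1 - M^2$ and $M^3 - M^2$ of~$U$. Since $\dim U \le 3$, the forms $f$
and~$g$ are linearly dependent on~$U$.

Put $u = M^3 - q \in U$. From $0 \le q \le M^1$ and $q \le M^3$ we get
$u_2 \ge 6$ and $u_3, u_5, u_6 \in [0,1]$. Hence $f(u) \ge 5$, $g(u) \ge 4$, and
$g(u) - f(u) = u_3 + u_5 - 2u_6 \le 2$, so that
\[
  0 < g(u) \le \tfrac75\, f(u) < \sqrt2\, f(u).
\]
The same argument for~$\sigma W$ gives $u' \in U$ with
$0 < g(\sigma u') < \sqrt2\, f(\sigma u')$. Since $f \circ \sigma = g$ and
$g \circ \sigma = 2f$, this says that $0 < \sqrt2\, f(u') < g(u')$. So the
ratio $g/f$ is below~$\sqrt2$ at~$u$ and above~$\sqrt2$ at~$u'$, contradicting
the linear dependence.
\end{proof}

\section{Conclusion and Future Work}

One $6 \times 6$ integer matrix of rank~$4$ separates the reals from the
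rationals for both restricted and unrestricted NMF, and the proof can be
checked by hand. Can the inner dimension be lowered? The real and rational
nonnegative ranks agree when the former is at most~$3$
\cite[Corollary~4.6]{KRS}, so an unrestricted example with fewer than six rows
or columns would have real nonnegative rank~$4$. We know of no such example.
See~\cite{Rote} for the related question about nested tetrahedra.

\appendix
\section{The Matrix of Chistikov et al.}\label{app:original}

The theorem in~\cite{RNMF} is stated for the matrix
\[
N = \begin{pmatrix}
1/8   & 1/2  & 17/22 & 0    & 0     & 0     \\
0     & 0    & 0     & 1/2  & 3/4   & 7/12  \\
3/4   & 3/4  & 3/11  & 2    & 1/2   & 1/6   \\
1/4   & 1/4  & 8/11  & 1/4  & 19/8  & 55/24 \\
1/2   & 1/8  & 1/11  & 1/8  & 15/16 & 17/16 \\
11/16 & 5/16 & 7/44  & 1/16 & 7/32  & 43/96
\end{pmatrix}.
\]
Lemma~\ref{lem:cone} also shows that $N$ has restricted nonnegative rank $5$
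over~$\R$ and $6$ over~$\Q$. In the absence of a symmetry, we use two
identities.

Each column of~$N$ has the form
\[
  (y,\; z,\; x,\; w - x + \tfrac52 z,\; w - \tfrac12 x - y + \tfrac14 z,\;
   w - \tfrac14 x - y - \tfrac78 z)^\top
\]
with $w = 1$. So a nonnegative vector of $\col(N)$ that vanishes in rows $1$
and~$2$ is a multiple of some
$p(t) = (0,0,t,1-t,1-\frac t2,1-\frac t4)^\top$ with $0 \le t \le 1$. We have
\begin{align*}
  21\,p(t) &= (52-32t)\,N^1 - (64-76t)\,N^2 + (33-44t)\,N^3,\\
   4\,p(t) &= (2+2t)\,N^4 - (13-t)\,N^5 + (15-3t)\,N^6 .
\end{align*}
As before, these identities show that each of the two triples of columns is
linearly independent. The coefficients have the signs required in
Lemma~\ref{lem:cone} for $0 \le t \le \frac34$ and for $0 < t \le 1$,
respectively. In these ranges, bound $m_{p(t)}$ at $N^1, N^3, N^4, N^6$ using
rows $4, 5, 6, 3$, in this order. The quantity in Lemma~\ref{lem:cone} is then,
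for the first and the second triple, at most
\begin{align*}
  \frac{13-8t}{21(1-t)} + \frac{6-8t}{21(2-t)}
    &= 1 - \frac{5\,(t^2-4t+2)}{21(1-t)(2-t)},\\
  \frac{1+t}{8(4-t)} + \frac{5-t}{8t}
    &= 1 + \frac{5\,(t^2-4t+2)}{4t(4-t)} .
\end{align*}
On $[0,1]$, the polynomial $t^2-4t+2$ is positive before
$\tau = 2-\sqrt2 < \frac34$ and negative after it. Hence a cone
$\cone(p(t),q,r)$ with $q,r \ge 0$ can contain the first triple only if
$t \ge \tau$, and the second only if $t \le \tau$. At
$p(\tau) \approx (0,0,0.586,0.414,0.707,0.854)^\top$ the four minima are
attained in the chosen rows, so both quantities equal~$1$. The lemma then gives
two cones that share the generator $p(\tau)$, and thus an RNMF with inner
dimension~$5$.

Conversely, take an RNMF with inner dimension at most~$5$, and define
$k,k_1,k_2$ as in Section~\ref{sec:restricted}, with row~$2$ in place of
row~$4$. Then \eqref{eq:count} holds, and the shared columns lie in
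$\cone(p(0),p(1))$. Now $k_1 \le 1$ would give $0 \ge \tau$, and $k_2 \le 1$
would give $1 \le \tau$. So $k = 1$ and $k_1 = k_2 = 2$. The inner dimension is
therefore~$5$, and the shared column is a positive multiple of $p(\tau)$, which
cannot be rational. Over~$\Q$ the optimum is thus $N = N \cdot I$, of inner
dimension~$6$. \qed

\end{document}
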